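\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The asymptotic size of Sperner partition systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many partitions of an $n$-set into $k$ classes can be chosen so that no class lies inside another? Meagher, Moura and Stevens gave an upper bound in 2005, which has since been shown to be asymptotically correct in several ranges. Write $n=ck+r$ with $0\le r<k$, and suppose that $k\ge3$ and $c\ge2$. We prove that the bound is asymptotically correct if and only if $\max(c,k-r)\to\infty$. When $k$ is fixed and does not divide $n$, we also prove that its relative error has order exactly $(\log n)/n$.
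\end{abstract}

\section{Introduction}

A Sperner partition system is a collection of partitions of a set, each with the same number of classes, in which no class is contained in another. The problem of finding the largest such system is due to Meagher, Moura and Stevens \cite{MMS}, who gave an upper bound. Exact values are known only for special parameters, and even the asymptotic size has remained open in cases as basic as three classes on an odd number of points. In this paper we decide exactly when the upper bound is asymptotically correct (Theorem~\ref{main}), and we find the order of its error for a fixed number of classes (Theorem~\ref{error}).

\begin{definition}
An \emph{$(n,k)$-Sperner partition system} is a collection of partitions of $[n]=\{1,\dots,n\}$, each into $k$ non-empty classes, such that no class of one partition is a subset of a class of another. The largest number of partitions in such a system is denoted $\SP(n,k)$.
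\end{definition}

\begin{example}\label{ex}
The partitions
\[
15\,|\,234\,|\,678,\qquad 26\,|\,134\,|\,578,\qquad 37\,|\,124\,|\,568,\qquad 48\,|\,123\,|\,567
\]
form an $(8,3)$-Sperner partition system.
\end{example}

Throughout, $n=ck+r$ with $0\le r<k$, and $s=k-r$. If $c=1$ then every partition has a class of size one and $\SP(n,k)=1$, so we assume that $c\ge2$. A partition is \emph{almost uniform} if it has $s$ classes of size $c$ and $r$ classes of size $c+1$. Put
\[
M=M(n,k)=\frac{\binom nc}{s+\frac{r(c+1)}{n-c}},\qquad f=\frac{sM}{\binom nc},\qquad g=\frac{rM}{\binom n{c+1}}.
\]
Thus $M$ almost uniform partitions with distinct classes would use a proportion $f$ of the $c$-sets and a proportion $g$ of the $(c+1)$-sets. Since $r(c+1)\le n-c$, we have
\begin{equation}\label{basic}
f+g=1,\qquad g\le\frac12\le f,\qquad \frac1{s+1}\binom nc\le M\le\frac1s\binom nc .
\end{equation}
If $k$ is fixed and $r\ge1$, then $g$ is also bounded away from $0$.

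The upper bound is from \cite{MMS}, where the case of equality is deduced from Baranyai's theorem.

\begin{theorem}\label{mms}
We have $\SP(n,k)\le M(n,k)$, with equality when $k$ divides $n$.
\end{theorem}

Li and Meagher \cite{LM} settled $k=2$ by showing that $\SP(2c+1,2)=\binom{2c}{c-1}$. For $k\ge3$, the main asymptotic result is due to Chang, Colbourn, Gowty, Horsley and Zhou \cite{CCGHZ}.

\begin{theorem}\label{known}
Let $k\ge3$ and $c\to\infty$. Then $\SP(n,k)\sim M(n,k)$ if $n$ is even and $r\notin\{1,k-1\}$, or if $k-r\to\infty$.
\end{theorem}

Gowty and Horsley \cite{GH} reached the same conclusion when $c$ is bounded and $k-r$ is of order $n$, and also when $n\equiv k\pm1\pmod{2k}$, for almost all odd $k$. To our knowledge these are the strongest previous results. For fixed $k\ge3$ they cover no odd $n$ that is not a multiple of $k$. Our proofs do not rely on them.

We will need three results on shadows. For a family $F$ of $i$-subsets of $[n]$, its \emph{density} is $\mu(F)=|F|/\binom ni$. Let $\nabla F$ be the family of $(i+1)$-sets containing a member of $F$, and let $\Delta F$ be the family of $(i-1)$-sets contained in a member of $F$. The first result is the LYM inequality with its local form, and the second is Lov\'asz's version of the Kruskal--Katona theorem; see \cite{Bol}.

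\begin{theorem}\label{lym}
If $\mathcal A$ is an antichain of subsets of $[n]$, then $\sum_{A\in\mathcal A}\binom n{|A|}^{-1}\le1$. If $F$ is a family of $i$-subsets of $[n]$ with $i<n$, then $\mu(\nabla F)\ge\mu(F)$.
\end{theorem}

\begin{theorem}\label{kk}
If $G$ is a family of $i$-sets and $|G|=\binom xi$ for a real number $x\ge i$, then $|\Delta G|\ge\binom x{i-1}$.
\end{theorem}

The third is the robust Kruskal--Katona theorem of O'Donnell and Wimmer \cite{OW}. For $x\in[n]$, let $\mu_x(F)$ be the proportion of the $i$-sets containing $x$ that belong to $F$, and let $\mu'_x(F)$ be the corresponding proportion of the $i$-sets avoiding $x$.

\begin{theorem}\label{ow}
For every $\eta>0$ there is a $\delta>0$ such that the following holds for large $n$. Let $F$ be a family of $i$-subsets of $[n]$, where $i/n$ and $\mu(F)$ both lie in $[\eta,1-\eta]$. If $|\mu_x(F)-\mu'_x(F)|<n^{-\eta}$ for all $x\in[n]$, then $\mu(\nabla F)\ge\mu(F)+\delta(\log n)/n$.
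\end{theorem}

\section{Constructions}

Our method follows Kemp's construction of latin squares with five disjoint subsquares \cite{Kemp}. There one writes down a rational solution of an amalgamated problem, rounds it down, and applies Hilton's lifting theorem \cite{Hilton} after repairing the rounding error. This section sets up the corresponding steps for partitions. Amalgamated partitions were already used in \cite{CCGHZ}, and linear programs over them in \cite{GH}.

\begin{definition}
Divide $[n]$ into non-empty \emph{blocks} $X_1,\dots,X_b$. The \emph{type} of a set $A\subseteq[n]$ is the vector $(|A\cap X_1|,\dots,|A\cap X_b|)$. The number of sets of type $\tau$ is
\[
m(\tau)=\prod_{i=1}^b\binom{|X_i|}{\tau_i}.
\]
An \emph{outline partition} is a list of $k$ types with sum $(|X_1|,\dots,|X_b|)$. We call the entries of the list its classes. An \emph{outline system} is a multiset of outline partitions in which each type $\tau$ occurs at most $m(\tau)$ times in total.
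\end{definition}

\begin{example}
Take $X_1=\{1,2,3,4\}$ and $X_2=\{5,6,7,8\}$. Every partition in Example~\ref{ex} reduces to the outline partition $((1,1),(3,0),(0,3))$. The three values of $m(\tau)$ are $16$, $4$ and $4$, so four copies of this list form an outline system.
\end{example}

The lifting theorem that we need is a known form of Baranyai's theorem \cite{Bar}; see also Bryant \cite{Bry}. We include the usual proof by flows.

\begin{theorem}\label{lift}
Given an outline system, each of its outline partitions can be replaced by a partition of $[n]$ whose classes have the listed types, in such a way that no set is used twice as a class.
\end{theorem}

\begin{proof}
We use induction on $n-b$. If all blocks are single points, then a type is a set and $m(\tau)=1$, so there is nothing to prove. Otherwise suppose that $a=|X_1|\ge2$. We split a point $x$ off $X_1$ as a new block. In each outline partition, exactly one class with $\tau_1>0$ must be chosen to receive $x$.

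Choose each class fractionally, to the extent $\tau_1/a$. These numbers sum to $1$ in each outline partition. If $\tau$ occurs $u\le m(\tau)$ times, then they sum to $u\tau_1/a$ over its occurrences. By the integrality of flows in a bipartite graph, there is an integral choice in which each type $\tau$ is chosen $\lfloor u\tau_1/a\rfloor$ or $\lceil u\tau_1/a\rceil$ times.

The numbers of sets of type $\tau$ that contain and avoid $x$ are the integers $m(\tau)\tau_1/a$ and $m(\tau)(a-\tau_1)/a$. The chosen occurrences of $\tau$ number at most $\lceil u\tau_1/a\rceil$, which is at most the first integer. The others number at most $\lceil u(a-\tau_1)/a\rceil$, which is at most the second. We therefore have an outline system for the new blocks, and induction applies.
\end{proof}

\begin{definition}
A set $\T$ of non-zero types is \emph{admissible} if no two of its members are comparable in the coordinatewise order. A \emph{weighting} on $\T$ assigns a non-negative real weight to each outline partition whose classes lie in $\T$. Its \emph{size} is the total weight. The \emph{load} on $\tau$ is the weighted number of occurrences of $\tau$, and the \emph{excess} of the weighting is
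\[
\sum_{\tau\in\T}\max(0,\operatorname{load}(\tau)-m(\tau)).
\]
A weighting with rational weights and no excess is a \emph{rational outline system}.
\end{definition}

Unlike in \cite{Kemp}, the rounding error need not be repaired. It is enough that there are few types.

\begin{theorem}\label{round}
If $\T$ is admissible and has a weighting of size $W$ and excess $E$, then $\SP(n,k)\ge W-E-|\T|$.
\end{theorem}

\begin{proof}
Take the overloaded types in turn. For each, lower the weights of outline partitions containing it until its load is at most $m(\tau)$. This costs at most $E$ in total, and leaves a weighting without excess of size at least $W-E$.

Maximizing the size of a weighting without excess is a bounded linear program with integer coefficients. It has $|\T|$ constraints besides non-negativity. A basic optimal solution is therefore a rational outline system with at most $|\T|$ non-zero weights. Rounding these down gives an outline system with at least $W-E-|\T|$ members.

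Now apply Theorem~\ref{lift}. The resulting classes are distinct and non-empty. If one were properly contained in another, their types would be distinct and comparable, which is impossible in $\T$.
\end{proof}

\section{Sufficient conditions for $\SP(n,k)\sim M(n,k)$}

In this section we construct weightings in three ranges, and then show that the upper bound cannot be approached outside these ranges.

The principal case is that of fixed $k$. We need a monotone property of sets which the small classes will have and the large classes will lack. Its probability should change little when a point is added. Also, knowing one class of a random partition should say almost nothing about which other classes have the property. We use a random monotone property of the kind introduced by Talagrand \cite{Tal}, with terms of logarithmic size as in the tribes function of Ben-Or and Linial \cite{BL}. We alter it on one small block so that Theorem~\ref{round} applies.

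\begin{lemma}\label{fixed}
For fixed $k\ge3$,
\[
\SP(n,k)\ge\left(1-O\!\left(\frac{\log n}{n}\right)\right)M(n,k).
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{mms} we may assume that $r\ge1$. Let $n$ be large, and allow all implied constants to depend on $k$. Put
\[
t=\lceil 2k\ln n\rceil,\qquad w=t+1,\qquad B=[t].
\]
The blocks are $B$ and the single points outside $B$.

\medskip\noindent\textbf{Choosing the types}

For $A\subseteq[n]$, let $A^*=(A\setminus B)\cup\{1,\dots,|A\cap B|\}$. Then $|A^*|=|A|$, the set $A^*$ depends only on the type of $A$, and $A\subseteq A'$ implies $A^*\subseteq A'^*$.

Define $q\in(0,1)$ by $(1-q)^{\binom cw}=g$, and note that
\begin{equation}\label{q}
q\binom cw\le\ln(1/g)=O(1).
\end{equation}
Form a random family $\W$ by including each $w$-subset of $[n]$ independently with probability $q$. Say that $A$ is \emph{marked} if $A^*$ contains a member of $\W$. Every superset of a marked set is marked. Hence the types of the marked $c$-sets and the unmarked $(c+1)$-sets form an admissible set $\T$.

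For every choice of $\W$, we have
\[
|\T|\le2(t+1)\binom{n-t}{c+1}\le 2(t+1)\left(1-\frac{c+1}n\right)^{t}\binom n{c+1}=O(M/n).
\]
Here we used $c+1\le(n-t)/2$, then $(c+1)/n\ge1/k$, and finally $\binom n{c+1}=rM/g=O(M)$.

A given $c$-set is marked with probability $f$. A given $(c+1)$-set is unmarked with probability
\[
g'=g^{(c+1)/(c+1-w)}=\left(1-O\!\left(\frac{\log n}n\right)\right)g,
\]
and $g'\le g$. Define
\[
\varphi(A)=\begin{cases}
1/f,&\text{if $A$ is a marked $c$-set,}\\
1/g',&\text{if $A$ is an unmarked $(c+1)$-set,}\\
0,&\text{otherwise.}
\end{cases}
\]
Then $\varphi=O(1)$, and $\E\varphi(A)=1$ whenever $|A|\in\{c,c+1\}$.

If $A$ and $A'$ are disjoint, then $A^*\cap A'^*\subseteq B$, which contains no $w$-set. So the values of $\varphi$ on the classes of any one partition are mutually independent.

\medskip\noindent\textbf{The weighting}

Let $\Omega$ be the set of ordered partitions $(A_1,\dots,A_k)$ of $[n]$ in which the first $s$ classes have size $c$ and the others have size $c+1$. Put $W=Mg'/g$, and give each member of $\Omega$ the weight
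\[
\frac W{|\Omega|}\prod_{j=1}^k\varphi(A_j).
\]
By independence, the expected total weight is $W$.

For a set $A$ of size $c$ or $c+1$, fix a position $j$ for classes of that size, and let $\Omega_A$ consist of the members of $\Omega$ with $A_j=A$. For $\omega\in\Omega_A$, put $Z_\omega=\prod_{l\ne j}\varphi(A_l)$. Let $Y(A)$ be the average of $Z_\omega$ over $\Omega_A$. This does not depend on the choice of $j$, and $\E Y(A)=1$.

The total weight of the partitions having $A$ as a class is
\[
\frac{sW\varphi(A)}{\binom nc}\,Y(A)\quad\text{if }|A|=c,
\qquad\qquad
\frac{rW\varphi(A)}{\binom n{c+1}}\,Y(A)\quad\text{if }|A|=c+1.
\]
The first fraction is at most $W/M\le1$, and the second is at most $Wg/(Mg')=1$. So this total is at most $Y(A)$ in both cases. Replacing every class by its type gives a weighting on $\T$ with the same total weight, and with excess
\begin{equation}\label{excess}
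E\le\sum_{|A|\in\{c,c+1\}}|Y(A)-1|.
\end{equation}

\medskip\noindent\textbf{Bounding the excess}

Fix $A$. The variance of $Y(A)$ is the average of $\Cov(Z_\omega,Z_{\omega'})$ over all $\omega,\omega'\in\Omega_A$. Write $A_l$ and $A'_l$ for the classes of $\omega$ and $\omega'$. Let $S$ be the family of $w$-sets contained in some $A_l^*$ with $l\ne j$, and define $S'$ in the same way from $\omega'$. Then $Z_\omega$ is determined by $\W\cap S$, and $Z_{\omega'}$ by $\W\cap S'$.

Recompute $Z_{\omega'}$ after making fresh independent choices for the sets in $S\cap S'$. The new variable has the same distribution as $Z_{\omega'}$ and is independent of $Z_\omega$. It differs from $Z_{\omega'}$ with probability at most $2q|S\cap S'|$. All these variables are bounded, so
\[
|\Cov(Z_\omega,Z_{\omega'})|=O\big(\min(1,\,q|S\cap S'|)\big).
\]

Now choose $\omega$ and $\omega'$ independently and uniformly from $\Omega_A$. For $l,l'\ne j$, the classes $A_l$ and $A'_{l'}$ are independent uniformly random subsets of $[n]\setminus A$, of prescribed sizes at most $c+1$. As $k\ge3$ and $r\ge1$, this ground set has at least $2c$ points. Hence $|A_l\cap A'_{l'}|$ is hypergeometric with mean at most $(c+1)^2/(2c)\le0.55c$.

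By Hoeffding's inequality \cite{Hoe}, with probability $1-e^{-\Omega(n)}$ all these intersections have size at most $0.6c$. In that event $|A_l^*\cap(A'_{l'})^*|\le0.6c+t\le2c/3$ for all $l,l'\neq j$. Using \eqref{q} and $w\ge6\ln n$, we then get
\[
q|S\cap S'|\le k^2\left(\frac23\right)^wq\binom cw=O(n^{-2}).
\]
Thus $\Var Y(A)=O(n^{-2})$, and so $\E|Y(A)-1|=O(1/n)$.

The sum in \eqref{excess} has $O(M)$ terms, so the expected excess is $O(M/n)$. For some choice of $\W$, the size of the weighting minus its excess is therefore at least $W-O(M/n)$. Theorem~\ref{round} now gives $\SP(n,k)\ge Mg'/g-O(M/n)$, as required.
\end{proof}

When $k$ is large, two blocks are enough. Separating small from large classes by their imbalance between two blocks, and pairing opposite imbalances, are ideas from \cite{CCGHZ}. We remove the restrictions in Theorem~\ref{known} by letting a bounded number of pairs absorb the imbalance that remains.

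\begin{lemma}\label{both}
If $k\to\infty$ and $c\to\infty$, then $\SP(n,k)\ge(1-o(1))M(n,k)$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<1/10$, on which implied constants may depend. Let $\gamma$ be the standard Gaussian measure. Fix $L\ge3$ with $\gamma([-L,L])\ge1-\varepsilon$, and define $\theta$ by $\gamma([-\theta,\theta])=g+\varepsilon$. By \eqref{basic}, we have $\varepsilon\le\theta\le1$.

Take two blocks with $e=|X_1|-|X_2|\in\{0,1\}$. The type of $A$ is determined by $|A|$ and the \emph{imbalance} $|A\cap X_1|-|A\cap X_2|$, which has the same parity as $|A|$. Let $\T$ consist of the types of size $i\in\{c,c+1\}$ with imbalance in $I_i$, where
\begin{align*}
I_c&=\{z\equiv c\!\!\pmod2:\ \theta\sqrt c+1\le|z|\le L\sqrt c\},\\
I_{c+1}&=\{z\equiv c+1\!\!\pmod2:\ |z|<\theta\sqrt c\}.
\end{align*}
Adding a point changes the imbalance by one, so $\T$ is admissible. Also $|\T|\le2c+3=o(M)$ by \eqref{basic}.

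Let $\pi_i$ be the probability distribution on $I_i$ proportional to $e^{-z^2/(2c)}$. It is symmetric about $0$, and $\pi_i(z)=\Omega(1/\sqrt c)$ on $I_i$. Since $c\to\infty$ and $c/n\to0$, the local limit theorem for the hypergeometric distribution shows that the number of $i$-sets with imbalance $z\in I_i$ is
\begin{equation}\label{llt}
(1+o(1))\binom ni\sqrt{\frac2{\pi c}}\,e^{-z^2/(2c)}=(1+o(1))\,\gamma_i\binom ni\pi_i(z),
\end{equation}
uniformly in $z$. Here
\[
\gamma_{c+1}=g+\varepsilon,\qquad
\gamma_c=\gamma([-L,L])-\gamma([-\theta,\theta])\ge f-2\varepsilon\ge(1-4\varepsilon)f.
\]

We now choose a random outline partition with $k_c=s$ classes of size $c$ and $k_{c+1}=r$ classes of size $c+1$. Arrange the classes of each size in pairs, leaving at most one of each size single. Give a single class of size $i$ an imbalance drawn from $\pi_i$. Let $D$ be $e$ minus the total imbalance of the single classes. The sizes of the single classes sum to $n$ modulo $2$, so $D$ is even. Moreover $|D|\le2L\sqrt c+1$.

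Put $\eta=\varepsilon/4$ and $J=\lceil5L/\eta\rceil$. For large $c$ we may write $D=d_1+\dots+d_J$ with each $d_j$ even and $|d_j|\le\eta\sqrt c$. Take a size $i_0$ with $k_{i_0}\ge k/2$, and reserve $J$ of the pairs of that size. Let $\alpha=2$ if $i_0=c$, and $\alpha=0$ if $i_0=c+1$.

The $j$th reserved pair receives the imbalances $u_j$ and $d_j-u_j$. Here $u_j$ is chosen uniformly, independently of the earlier choices, from the integers with the parity of $i_0$ in $[(\alpha-\eta)\sqrt c,(\alpha+\eta)\sqrt c]$. Both imbalances lie in $I_{i_0}$, and each takes any given value with probability $O(1/\sqrt c)$. Every other pair of size $i$ receives the imbalances $z$ and $-z$, with $z$ drawn from $\pi_i$.

The sizes sum to $n$ and the imbalances sum to $e$, so this is an outline partition. The reserved pairs contribute $O(1/\sqrt c)$ to the expected number of classes of any one type, while $k_{i_0}\pi_{i_0}(z)=\Omega(k/\sqrt c)$. Hence the expected number of classes of size $i$ and imbalance $z$ is at most $(1+o(1))k_i\pi_i(z)$.

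Give each outline partition a weight equal to its probability multiplied by $(1-5\varepsilon)M$. Since $Mk_c=f\binom nc$ and $Mk_{c+1}=g\binom n{c+1}$, equation \eqref{llt} shows that there is no excess for large $n$. Theorem~\ref{round} gives $\SP(n,k)\ge(1-5\varepsilon-o(1))M$, and $\varepsilon$ was arbitrary.
\end{proof}

For bounded $c$ we use many blocks of nearly equal size, as in \cite{GH}.

\begin{lemma}\label{smallc}
If $c\ge2$ is fixed and $s\to\infty$, then $\SP(n,k)\ge(1-o(1))M(n,k)$.
\end{lemma}

\begin{proof}
Fix $b\ge2c$, and take $b$ blocks whose sizes differ by at most one. Let $\T$ consist of the types of the $c$-sets that meet $c$ different blocks, and the types of the $(c+1)$-sets that lie within a block. This set is admissible because $c\ge2$. Its size is bounded, while $M\to\infty$ by \eqref{basic}.

We construct one outline partition. Share the $r$ large classes among the blocks as evenly as possible, and let $d_i$ be the number of points left in $X_i$. Then $\sum_i d_i=cs$ and $|d_i-cs/b|\le c+2$. The small classes are described by $s$ subsets of $[b]$ of size $c$, and the index $i$ must occur $d_i$ times among them.

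Let $Q=\binom bc$, and first use every $c$-subset of $[b]$ exactly $\lfloor s/Q\rfloor-2$ times. There remain $s'$ subsets to choose, where $2b\le2Q\le s'<3Q$. The index $i$ must occur $d_i'$ more times, where $|d'_i-cs'/b|\le c+2$. Since $2c\le cs'/b\le s'/2$ and $c+2\le2c$, we have $0\le d_i'\le s'$. List the indices with each $i$ repeated $d_i'$ times consecutively, and deal the list cyclically into $s'$ sets. Each set receives $c$ distinct indices, so the outline partition is complete. Each small type occurs in it at most $s/Q+3Q$ times.

Let $\beta=b(b-1)\cdots(b-c+1)/b^c$, fix $0<\varepsilon<\beta$, and give this outline partition the weight $(\beta-\varepsilon)M$. By \eqref{basic}, the load on a small type is at most $(\beta-\varepsilon+o(1))\binom nc/Q$. For such a type,
\[
m(\tau)=(1+o(1))(n/b)^c=(\beta+o(1))\binom nc\Big/Q.
\]
The load on a large type is at most $Mr\le k\binom nc/s=o(n^{c+1})$, whereas $m(\tau)=\Omega(n^{c+1})$. So there is no excess for large $n$, and Theorem~\ref{round} gives $\SP(n,k)\ge(\beta-\varepsilon-o(1))M$. Finally, let $\varepsilon\to0$ and $b\to\infty$.
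\end{proof}

For the converse we need to know that a system of size close to $M$ consists mostly of almost uniform partitions. This follows by keeping track of the loss in the convexity argument of \cite{MMS}.

\begin{lemma}\label{uniform}
Let $k\ge3$ and $r\ge1$. An $(n,k)$-Sperner partition system of size $(1-\varepsilon)M$ contains exactly $(1-\varepsilon')M$ almost uniform partitions, for some $\varepsilon'\le14s\varepsilon$.
\end{lemma}

\begin{proof}
Let $\ell(i)=\binom ni^{-1}$ and $\rho_i=\ell(i+1)/\ell(i)=(i+1)/(n-i)$. The ratios $\rho_i$ increase with $i$, so
\[
\ell(i)-2\ell(i+1)+\ell(i+2)\ge\ell(i)(1-\rho_i)^2 .
\]
In particular $\ell$ is convex. We have $\rho_{c-1}<\rho_c\le(c+1)/(2c+1)\le3/5$. Thus the second differences at $i=c-1$ and $i=c$ are both at least
\[
\frac4{25}\,\ell(c)=\frac{4f}{25sM}\ge\frac2{25sM}.
\]

Let $\lambda$ be the affine function that agrees with $\ell$ at $c$ and $c+1$. By convexity, $\ell(i)\ge\lambda(i)+2/(25sM)$ for every $i\notin\{c,c+1\}$. The sum of $\lambda(|A|)$ over the classes of any partition is $s\ell(c)+r\ell(c+1)=1/M$.

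The classes of the system are distinct and form an antichain. If $N_1$ of its partitions are not almost uniform, then Theorem~\ref{lym} gives
\[
1-\varepsilon+\frac{2N_1}{25sM}\le1.
\]
Hence $\varepsilon'=\varepsilon+N_1/M\le(1+25s/2)\varepsilon\le14s\varepsilon$.
\end{proof}

\begin{theorem}\label{main}
Let $n\to\infty$, with $k=k(n)\ge3$ and $n\ge2k$. Write $n=ck+r$ with $0\le r<k$. Then
\[
\SP(n,k)\sim M(n,k)\qquad\text{if and only if}\qquad\max(c,k-r)\to\infty .
\]
\end{theorem}

\begin{proof}
Suppose that $\max(c,s)\to\infty$. Every subsequence has a further subsequence on which $k$ is constant, or $k$ and $c$ both tend to infinity, or $c$ is constant and $s\to\infty$. In these three cases $\SP(n,k)/M\to1$ by Theorem~\ref{mms} together with Lemma~\ref{fixed}, \ref{both} or \ref{smallc} respectively.

Otherwise, pass to a subsequence on which $c$ and $s$ are constant. Then $r\to\infty$ and $g\to g_0=1/(s+1)$. We use the Kruskal--Katona theorem, as in the improved upper bound of \cite{CCGHZ}.

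Suppose that $\SP(n,k)/M\to1$. By Lemma~\ref{uniform}, there are systems of $(1-o(1))M$ almost uniform partitions. Let $F$ and $G$ be their families of small and large classes, so that $\mu(F)\to1-g_0$ and $\mu(G)\to g_0$. If $|G|=\binom x{c+1}$, then $x/n\to g_0^{1/(c+1)}$. Theorem~\ref{kk} therefore gives
\[
\mu(\Delta G)\ge g_0^{c/(c+1)}-o(1).
\]
But $\Delta G$ is disjoint from $F$, so $\mu(\Delta G)\le g_0+o(1)$. This is a contradiction, since $0<g_0<1$.
\end{proof}

\section{The error term for fixed $k$}

We now show that the error in Lemma~\ref{fixed} has the correct order. Every point lies in exactly one class of each partition. For $k\ge3$, this prevents the small classes of a large system from being correlated with any one point, so Theorem~\ref{ow} applies.

\begin{theorem}\label{error}
For each $k\ge3$ there are constants $C_1,C_2>0$ such that, for all sufficiently large $n$ not divisible by $k$,
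\[
\left(1-C_1\frac{\log n}n\right)M(n,k)\le\SP(n,k)\le\left(1-C_2\frac{\log n}n\right)M(n,k).
\]
\end{theorem}

\begin{proof}
The lower bound is Lemma~\ref{fixed}. By Lemma~\ref{uniform}, it remains to show that a system of $N=(1-\varepsilon)M$ almost uniform partitions has $\varepsilon=\Omega((\log n)/n)$. We may assume that $\varepsilon\le(\log n)/n$.

Let $F$ be the family of small classes, and let $V$ be the family of $(c+1)$-sets that are not classes. Then $\nabla F\subseteq V$, and
\begin{equation}\label{dens}
\mu(F)=(1-\varepsilon)f,\qquad\mu(V)=1-(1-\varepsilon)g=\mu(F)+\varepsilon.
\end{equation}
For $x\in[n]$, write
\[
\alpha_x=\mu_x(F),\qquad\alpha'_x=\mu'_x(F),\qquad\beta_x=\mu_x(V),\qquad\beta'_x=\mu'_x(V).
\]
Apply the local form of Theorem~\ref{lym} on the ground set $[n]\setminus\{x\}$, separately to the members of $F$ containing $x$ (with $x$ deleted) and to those avoiding $x$. This gives $\beta_x\ge\alpha_x$ and $\beta'_x\ge\alpha'_x$. With $p=c/n$, we have
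\[
\varepsilon=\mu(V)-\mu(F)=p(\beta_x-\alpha_x)+(1-p)(\beta'_x-\alpha'_x)+\frac{\beta_x-\beta'_x}n .
\]
Therefore $0\le\beta_x-\alpha_x=O((\log n)/n)$.

The point $x$ lies in exactly $N$ classes, so
\[
N=\alpha_x\binom{n-1}{c-1}+(1-\beta_x)\binom{n-1}c .
\]
Dividing by $\binom{n-1}c$ and rearranging gives
\[
\left(1-\frac c{n-c}\right)\alpha_x=1-\frac N{\binom{n-1}c}-(\beta_x-\alpha_x).
\]
Since $k\ge3$, the coefficient on the left is at least $1/2$. Only the last term on the right depends on $x$. Hence any two of the numbers $\alpha_x$ differ by $O((\log n)/n)$. Their average over $x$ is $\mu(F)$, by double counting, and so
\[
|\alpha_x-\alpha'_x|=\frac{|\alpha_x-\mu(F)|}{1-p}=O\!\left(\frac{\log n}n\right)\qquad\text{for all }x\in[n].
\]

Both $c/n$ and $\mu(F)$ are bounded away from $0$ and $1$. Thus Theorem~\ref{ow} applies with a sufficiently small $\eta$ depending only on $k$. Together with \eqref{dens}, it gives
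\[
\varepsilon\ge\mu(\nabla F)-\mu(F)\ge\delta\,\frac{\log n}n.\qedhere
\]
\end{proof}

The hypothesis $k\ge3$ is needed here: for $k=2$ and odd $n$, the formula of Li and Meagher gives $\SP(n,2)=(1-1/n)M(n,2)$. We have not determined the best constants in Theorem~\ref{error}. When $c$ and $k-r$ are both fixed, our argument shows that $\SP(n,k)/M(n,k)$ stays bounded away from $1$, but it does not find the limiting value.

\end{document}
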